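\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\begin{center}
{\Large\bf Permuted Hardy-Littlewood-P\'olya sums\\[2mm] without a variance condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract:} Let $(n_k)$ be a Hardy-Littlewood-P\'olya sequence, $\sigma$ a permutation of $\N$, and $f$ a periodic function of bounded variation with mean zero. Aistleitner, Berkes and Tichy proved the central limit theorem (CLT) and the law of the iterated logarithm (LIL) for $\sum_{k\le N}f(n_{\sigma(k)}x)$, assuming that the variance grows linearly on all long blocks. We show that the CLT holds if and only if the variance $A_N^2$ tends to infinity, and that the lower half of the LIL then holds too. If $A_N^2\ge N(\log N)^{-\beta-o(1)}$, the limsup in the LIL equals that of the Gaussian process with the same covariances. It is at most $\sqrt{1+\beta}$, and this bound is sharp. We also determine all $f$ for which the CLT, respectively the LIL, holds under every permutation.

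\section{Introduction}

Fix pairwise coprime integers $q_1,\dots,q_r\ge2$, and list the numbers $q^\alpha=q_1^{\alpha_1}\cdots q_r^{\alpha_r}$, $\alpha\in\N_0^r$, as $n_1<n_2<\cdots$. For $r\ge2$ this Hardy-Littlewood-P\'olya sequence has no Hadamard gaps, yet the functions $f(n_kx)$ resemble independent random variables in many ways. Philipp \cite{ph} proved a bounded LIL for the discrepancy of $\{n_kx\}$, and Fukuyama and Petit \cite{fp} proved the CLT. The order of the terms matters: Fukuyama \cite{fu} found that a rearrangement can change the constant in the LIL.

For a permutation $\sigma$ of $\N$ put
$$S_N(x)=\sum_{k\le N}f(n_{\sigma(k)}x),\qquad A_N^2=\int_0^1S_N^2\,dx,\qquad \psi_N=(2A_N^2\log\log A_N^2)^{1/2}.$$
The main theorem of Aistleitner, Berkes and Tichy \cite{abt} states that
\begin{equation}\label{clt}
S_N/A_N\to_d N(0,1)
\end{equation}
and
\begin{equation}\label{lil}
\limsup_{N\to\infty}S_N/\psi_N=1\quad\text{a.e.},
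\end{equation}
provided that $f$ has period 1, mean zero and bounded variation, and
\begin{equation}\label{old}
\int_0^1(S_{M+N}-S_M)^2dx\ge cN\qquad(N\ge N_0,\ M\ge1).
\end{equation}

Levin \cite{le} and Cohen and Conze \cite{cc1,cc2} extended the CLT to commuting endomorphisms of tori and of other compact groups. Their sums are normed by the square root of the number of terms, or by the $\ell^2$ norm of the weights, so the limit degenerates when the variance is of smaller order. For a single expanding map, Conze and Raugi \cite{cr} and Dolgopyat and Hafouta \cite{dh} proved the CLT for nonstationary sums with no assumption on the speed at which the variance diverges. For $r=1$ and $f$ of bounded variation, the sufficiency part of Theorem \ref{t1} below is in essence contained in their work, which rests on a martingale-coboundary decomposition for the single map. Our aim is to remove \eqref{old} for every $r$.

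Throughout, $f\in L^2(0,1)$ is real, nonzero and 1-periodic, with
\begin{equation}\label{f}
\int_0^1f\,dx=0,\qquad \sum_j|j|^{2s}|\hat f(j)|^2<\infty\quad\text{for some }0<s<1.
\end{equation}
The second condition holds for all functions of bounded variation and all H\"older functions, and it allows unbounded $f$.

\begin{thm}\label{t1}
Let $f$ satisfy \eqref{f} and let $\sigma$ be any permutation. If $A_N\to\infty$, then \eqref{clt} holds. If $f$ has bounded variation, the condition $A_N\to\infty$ is also necessary for \eqref{clt}.
\end{thm}

One always has $A_N^2\ll N$. We measure the loss against linear growth by
$$\beta(\sigma)=\limsup_{N\to\infty}\frac{\log(N/A_N^2)}{\log\log N}\in[0,\infty].$$

\begin{thm}\label{t2}
Let $f$ satisfy \eqref{f} and assume $A_N\to\infty$. Then
$$1\le\limsup_{N\to\infty}S_N/\psi_N\le\sqrt{1+\beta(\sigma)}\quad\text{a.e.}$$
In particular, \eqref{lil} holds if $A_N^2\ge N(\log N)^{-o(1)}$. Further, let $(G_N)$ be a centered Gaussian process with the same covariances as $(S_N)$. If $\beta(\sigma)<\infty$, then $\limsup S_N/\psi_N$ and $\limsup G_N/\psi_N$ are almost surely equal to the same constant.
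\end{thm}

Condition \eqref{old} implies $\beta(\sigma)=0$, so these results contain the theorem of \cite{abt}. For $\beta(\sigma)=\infty$ we prove only the lower bound and do not determine the exact growth of $S_N$.

Let $\mathcal M$ be the set of nonzero integers divisible by none of the $q_i$, and put
$$\gamma_f^2=\sum_{m\in\mathcal M}\Big|\sum_{\alpha\in\N_0^r}\hat f(mq^\alpha)\Big|^2.$$
This is the limit of $A_N^2/N$ for the unpermuted sequence (cf.\ \cite{fp,cc1}). It decides whether degeneracy can occur at all.

\begin{thm}\label{t3}
Let $f$ satisfy \eqref{f}. If $\gamma_f>0$, then \eqref{old} holds for every permutation. If $\gamma_f=0$, then for each $0<\beta<\infty$ there is a permutation with $\beta(\sigma)=\beta$ and
$$\limsup_{N\to\infty}S_N/\psi_N=\sqrt{1+\beta}\quad\text{a.e.}$$
\end{thm}

Thus the upper bound in Theorem \ref{t2} is best possible for every $f$ with $\gamma_f=0$. Write $\tau_ig(x)=g(q_ix)$.

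\begin{cor}
Let $f$ satisfy \eqref{f} and have bounded variation.

{\rm(i)} The CLT \eqref{clt} holds for every permutation if and only if $f$ is not of the form $(1-\tau_1)\cdots(1-\tau_r)g$ with a 1-periodic $g\in L^2(0,1)$.

{\rm(ii)} The LIL \eqref{lil} holds for every permutation if and only if $\gamma_f>0$.

{\rm(iii)} If $r\ge2$, the unpermuted sequence satisfies \eqref{clt} with no further condition on $f$.
\end{cor}

For example, take the sequence $2^a3^b$ and $f(x)=\cos2\pi x-\cos4\pi x$. Here $\gamma_f=0$, while a function $g$ as in (i) would have $\hat g(3^b)=1/2$ for all $b$. So the CLT holds under every permutation, and the LIL does not.

The main difficulty is that a variance of order $o(N)$ might be spread over a great many tiny Fourier coefficients. Neither the truncation of $f$ nor the decorrelation of different partial sums would then be available. Section 2 shows that this cannot happen for sums with weights 0 and 1. For $f$ of bounded variation it yields the inequality
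$$\Big\|\sum_{k\in I}f(n_kx)\Big\|_\infty\le C\int_0^1\Big(\sum_{k\in I}f(n_kx)\Big)^2dx$$
for all finite sets $I$. Section 3 compares moments and maxima with Gaussian ones, and Section 4 contains the proofs of the theorems.

\section{A rigidity property of the variance}

We use $\PP$ and $\E$ for Lebesgue measure and integral on $[0,1]$, and also for auxiliary Gaussian variables. We write $\|\cdot\|$ for the $L^2$ norm, $e(x)=e^{2\pi ix}$, and $|\lambda|=\sum|\lambda_i|$. Constants may depend on $f$, $s$ and the $q_i$, but never on the finite set $I\subset\N_0^r$ in
$$S_I(x)=\sum_{\alpha\in I}f(q^\alpha x),\qquad A_I=\|S_I\|.$$

A Laurent series $F=\sum_{\lambda\in\Z^r}F_\lambda z^\lambda$ with $|F|_1=\sum|F_\lambda|<\infty$ acts on bounded functions $\xi$ on $\Z^r$ by $(F\xi)(\alpha)=\sum_\lambda F_\lambda\xi(\alpha-\lambda)$. Let $\rho=2^{s/2}$ and $U=\{z\in\mathbb C^r:1/\rho<|z_i|<\rho\text{ for all }i\}$. For $m\in\mathcal M$ put
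$$F_m(z)=\sum_{\lambda\in\N_0^r}\hat f(mq^\lambda)z^\lambda,\qquad b_m=\sum_{\lambda\in\N_0^r}|\hat f(mq^\lambda)|\rho^{|\lambda|}.$$
Every nonzero integer is uniquely of the form $mq^\lambda$ with $m\in\mathcal M$. By \eqref{f} and the Cauchy-Schwarz inequality,
\begin{equation}\label{bm}
\sup_U|F_m|\le b_m,\qquad\sum_m|m|^{2s}b_m^2<\infty.
\end{equation}
Moreover $\widehat{S_I}(mq^\alpha)=(F_m1_I)(\alpha)$, and so
\begin{equation}\label{var}
A_I^2=\sum_{m,\alpha}|(F_m1_I)(\alpha)|^2=\int_{[0,1]^r}\varphi(\theta)\Big|\sum_{\alpha\in I}e(\alpha\cdot\theta)\Big|^2d\theta.
\end{equation}
Here $\varphi(\theta)=\sum_m|F_m(e(\theta_1),\dots,e(\theta_r))|^2$ is continuous and $\varphi(0)=\gamma_f^2$. In particular $A_I^2\ll|I|$. Also $A_I>0$ for $I\ne\emptyset$, since a product of nonzero power series is nonzero.

Call a nonempty set $X$ of functions $\Z^r\to\Z$ {\it admissible} if it is uniformly bounded and translation invariant. Let $\Ann X$ be the ideal of those $R\in\mathcal R=\Q[z_1^{\pm1},\dots,z_r^{\pm1}]$ that annihilate every element of $X$.

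The first paragraph of the next proof adapts the dilation argument of Kari and Szabados \cite{ks}, who also proved that annihilator ideals are radical in dimension two. The determinant estimate is modelled on the classical rationality proofs for power series with integer coefficients. For related rigidity results on discrete-valued processes see \cite{bsw,lr}.

\begin{lem}\label{prime}
Let $Y$ be admissible and suppose that $\fp=\Ann Y$ is prime.

{\rm(i)} If $F$ is holomorphic in $U$ and annihilates $Y$, then $F$ vanishes at every common zero of $\fp$ in $U$.

{\rm(ii)} If $R\in\fp$, $\xi$ is bounded and $R\xi\in Y$, then $R\xi=0$.
\end{lem}

\begin{proof}
Let $R\in\fp$ have integer coefficients and put $h=|R|_1\sup_{\eta\in Y}\|\eta\|_\infty$. For a prime $p>h$ we have $R(z^p)\equiv R(z)^p\pmod p$. Thus for $\eta\in Y$ the values of $R(z^p)\eta$ are multiples of $p$ of modulus at most $h$, and so $R(z^p)\in\fp$. Iterating, we get $R(z^{1+\nu h!})\in\fp$ for all $\nu\ge0$. In the domain $\mathcal R/\fp$ this reads
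$$\sum_\lambda R_\lambda z^\lambda(z^{h!\lambda})^\nu=0\qquad(\nu\ge0).$$
By Vandermonde's determinant, the sum of the terms $R_\lambda z^\lambda$ with a given residue of $z^{h!\lambda}$ lies in $\fp$. Let $\mathcal L$ be the group of those $\lambda$ for which $z^\lambda$ is a root of unity modulo $\fp$. It follows that the part of $R$ supported on any coset of $\mathcal L$ lies in $\fp$.

As $\Z^r/\mathcal L$ is torsion free, a unimodular change of variables gives $z=(u,w)$, $w=(w_1,\dots,w_d)$, where $\mathcal L$ corresponds to the monomials in $u$. Then $\sum_bR_b(u)w^b\in\fp$ if and only if all $R_b$ lie in $\mathfrak m=\fp\cap\Q[u^{\pm1}]$. There is $N\ge1$ with $u_i^N-1\in\mathfrak m$ for all $i$.

(i) Choose monomials $u^{a_1},\dots,u^{a_t}$ forming a basis of $\Q[u^{\pm1}]/\mathfrak m$. The monomials $u^{a_i}w^b$ are then linearly independent modulo $\fp$. The monomials in $u$ have only finitely many residues. Expressing them in the basis turns $F$ into a series
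$$\tilde F=\sum_{i,b}c_{i,b}u^{a_i}w^b,\qquad c_{i,b}\ll e^{-c|b|}.$$
This series annihilates $Y$ and agrees with $F$ at the common zeros of $\fp$ in $U$. We show that all $c_{i,b}$ vanish. If not, we may relabel and multiply by a monomial in $w$ so that $c_{1,0}\ne0$.

Consider the $n=t(2D+1)^d$ pairs $(i,b)$ with $\|b\|_\infty\le D$. The vectors $\big((u^{a_i}w^b\eta)(0)\big)_{i,b}$, $\eta\in Y$, span $\Q^n$, because by translation invariance a rational vector orthogonal to all of them defines an element of $\fp$. So $n$ of them are the rows of an integer matrix $P$ with entries $O(1)$ and $|\det P|\ge1$.

Fix $\ell$ with $\sum_{0\ne b\in\ell\Z^d}|c_{1,b}|\le|c_{1,0}|/2$. In the identity matrix of order $n$, replace the column $(1,b')$ by $(c_{i,b-b'})_{i,b}$ for each $b'\in\ell\Z^d$ with $\|b'\|_\infty\le D/2$. Call the result $W$, and let $k\gg n$ be the number of replaced columns. Then $\det W$ is the determinant of the diagonally dominant matrix $(c_{1,b''-b'})_{b'',b'}$, so $|\det W|\ge(|c_{1,0}|/2)^k$. Since $w^{b'}\tilde F$ annihilates $Y$, the corresponding $k$ columns of $PW$ have entries $O(e^{-c'D})$. The other entries of $PW$ are $O(1)$. Hence
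$$1\le|\det P|\le n!\,C^ne^{-c'Dk},$$
which is false for large $D$.

(ii) Let $\mathfrak a\subset\mathfrak m$ be the ideal of $\Q[u^{\pm1}]$ generated by the $u_i^N-1$. The quotient by $\mathfrak a$ is a product of fields, so there is $E\equiv1\pmod{\mathfrak m}$ with $E\mathfrak m\subset\mathfrak a$. Thus $ER\in\mathfrak a\mathcal R$. Put $K_n=\prod_i\big(n^{-1}\sum_{j<n}u_i^{Nj}\big)$. Then $K_nE\equiv1\pmod\fp$ and $|K_nER|_1=O(1/n)$. Therefore $R\xi=K_nER\xi\to0$.
\end{proof}

We need two classical facts. First, let $V$ be a complex algebraic set and $z\in V$. The polynomials vanishing on $V$ generate the ideal of holomorphic germs at $z$ that vanish on $V$ \cite[Proposition 4]{se}. Second, suppose that on a Stein domain a holomorphic function $F$ lies locally in the ideal generated by holomorphic functions $R_1,\dots,R_k$. Then $F=\sum H_jR_j$ with $H_j$ holomorphic in the whole domain. This follows from Cartan's Theorem B \cite[Chapter VII]{ho}.

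\begin{lem}\label{div}
Let $X$ be admissible and let $R_1,\dots,R_k$ generate $\Ann X$. Every bounded holomorphic $F$ on $U$ that annihilates $X$ can be written as $F=\sum_jH_jR_j$, where the Laurent coefficients of $H_j$ satisfy
$$|H_{j,\lambda}|\le C\rho^{-|\lambda|/2}\sup_U|F|$$
with $C$ independent of $F$.
\end{lem}

\begin{proof}
Put $\mathcal J=\Ann X$. If $Q\in\mathcal R$ has integer coefficients, then $QX$ is admissible and $\Ann(QX)=(\mathcal J:Q)$.

We first show that $\mathcal J$ is radical. Suppose that $R\in\sqrt{\mathcal J}\setminus\mathcal J$ has integer coefficients. The nonzero submodule of $\mathcal R/\mathcal J$ generated by $R$ has an associated prime, of the form $\fp=(\mathcal J:QR)=\Ann(QRX)$. As $\fp\supset\mathcal J$, we have $R\in\fp$. Lemma \ref{prime}(ii) gives $RQ\xi=0$ for all $\xi\in X$. Hence $\fp=\mathcal R$, a contradiction.

So $\mathcal J$ is a finite irredundant intersection of primes $\fp_i$, and each of them has the form $(\mathcal J:Q_i)=\Ann(Q_iX)$. Since $F$ annihilates $Q_iX$, Lemma \ref{prime}(i) shows that $F$ vanishes on the zero set of $\mathcal J$ in $U$. In characteristic zero $\mathcal J$ remains radical over $\mathbb C$. The Nullstellensatz and the two facts above give $F=\sum H_jR_j$ with $H_j\in\mathcal O(U)$.

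Boundedness of $F$ has not been used so far. Hence $(H_j)\mapsto\sum H_jR_j$ maps the Fr\'echet space $\mathcal O(U)^k$ onto the closed subspace of $\mathcal O(U)$ that annihilates $X$. By the open mapping theorem, the $H_j$ can be chosen so that $|H_j|\le C\sup_U|F|$ on $\{\rho^{-1/2}\le|z_i|\le\rho^{1/2}\}$. Cauchy's inequalities finish the proof.
\end{proof}

From now on let
$$X=\{\xi\in\{0,1\}^{\Z^r}:F_m\xi=0\text{ for all }m\in\mathcal M\}.$$

\begin{lem}\label{key}
For every finite $I\subset\N_0^r$ there is $\omega_I:\Z^r\to[0,C]$ with $\sum_\alpha\omega_I(\alpha)\ll A_I^2$ such that
$$|(F1_I)(\alpha)|\le\omega_I(\alpha)\sup_U|F|$$
for all $\alpha$ and all bounded holomorphic $F$ on $U$ that annihilate $X$.
\end{lem}

\begin{proof}
Let $R_1,\dots,R_k$ generate $\Ann X$. By Lemma \ref{div}, the last inequality holds with the uniformly bounded function
$$\omega_I(\alpha)=C\sum_j\sum_\lambda\rho^{-|\lambda|/2}|(R_j1_I)(\alpha-\lambda)|.$$
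The set of $\xi\in\{0,1\}^{\Z^r}$ with $(R_j\xi)(0)\ne0$ is compact in the product topology and disjoint from $X$. The continuous functions $\xi\mapsto(F_m\xi)(\alpha)$ therefore have no common zero on it. By compactness there is a finite set $\mathcal E$ of pairs $(m,\alpha)$ such that
$$|(R_j\xi)(0)|\le C\sum_{(m,\alpha)\in\mathcal E}|(F_m\xi)(\alpha)|^2\qquad\text{for all }\xi\in\{0,1\}^{\Z^r}.$$
Summing over all translates of $1_I$ and using \eqref{var}, we get $\sum_\alpha|(R_j1_I)(\alpha)|\ll A_I^2$.
\end{proof}

Let $S_I^{(M)}$ be the part of the Fourier series of $S_I$ with frequencies $mq^\alpha$, where $m\in\mathcal M$ and $|m|\le M$.

\begin{lem}\label{cons}
Uniformly for finite sets $I,J\subset\N_0^r$ we have:

{\rm(i)} $\sup_\nu|\widehat{S_I}(\nu)|\ll1$ and $\|S_I-S_I^{(M)}\|\ll M^{-s}A_I$;

{\rm(ii)} $|\E S_IS_J|\ll A_I^2$;

{\rm(iii)} $\|S_I\|_\infty\ll A_I^2$ if $f$ has bounded variation.
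\end{lem}

\begin{proof}
Lemma \ref{key} gives $|\widehat{S_I}(mq^\alpha)|\le b_m\omega_I(\alpha)$. Now (i) and (ii) follow from \eqref{bm}, Parseval's identity and $\sum_\alpha\omega_I(\alpha)\omega_J(\alpha)\ll A_I^2$.

For (iii), the Riemann sum $n^{-1}\sum_{j<n}f((x+j)/n)$ has Fourier series $\sum_k\hat f(nk)e(kx)$ and is $O(1/n)$ uniformly in $x$. By inclusion and exclusion, the functions $f_\lambda(x)=\sum_{m\in\mathcal M}\hat f(mq^\lambda)e(mx)$, $\lambda\in\N_0^r$, satisfy $\|f_\lambda\|_\infty\ll2^{-|\lambda|}$. We have
$$S_I(x)=\sum_{\alpha\in\N_0^r}h_\alpha(q^\alpha x),\qquad h_\alpha=\sum_\lambda1_I(\alpha-\lambda)f_\lambda.$$
Let $\|\phi\|_1\le1$. Since $\rho<2$, the function $F(z)=\sum_\lambda z^\lambda\int_0^1f_\lambda\phi\,dx$ is holomorphic and $O(1)$ on $U$. It annihilates $X$, because for $\xi\in X$ all Fourier coefficients of $\sum_\lambda\xi(\alpha-\lambda)f_\lambda$ vanish. Lemma \ref{key} yields $|\int_0^1 h_\alpha\phi\,dx|\ll\omega_I(\alpha)$. Hence $\|h_\alpha\|_\infty\ll\omega_I(\alpha)$, and we sum over $\alpha$.
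\end{proof}

\section{Comparison with Gaussian variables}

As in \cite{abt}, the arithmetic input is a theorem of Amoroso and Viada \cite[Theorem 6.2]{av}. Let $a_1,\dots,a_n\in\mathbb C^*$ and let $\Gamma\subset(\mathbb C^*)^n$ be a group of rank $k$. Then the equation $a_1x_1+\dots+a_nx_n=1$ has at most $(8n)^{4n^4(n+k+1)}$ solutions in $\Gamma$ with no vanishing subsum. The next lemma is a weighted form of the moment computation in \cite{abt}.

\begin{lem}\label{mom}
Let $Y_i=\sum_\nu c_i(\nu)e(\nu x)$, $1\le i\le p$, be real functions with absolutely convergent Fourier series. Suppose that all their frequencies are of the form $mq^\alpha$ with $m\in\mathcal M$, $|m|\le M$, and that $\|Y_i\|\le1$. Let $(g_i)$ be centered Gaussian with the same covariances. Then $\|Y_i\|_4\ll M$. If $|c_i(\nu)|\le\eta$ and $M^6\eta\le1$, then
$$|\E Y_1\cdots Y_p-\E g_1\cdots g_p|\le e^{Cp^6}\eta^{1/2}.$$
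\end{lem}

\begin{proof}
Call $(\nu_1,\dots,\nu_\ell)$ minimal if its sum is zero and no nonempty proper subsum is. Let $\Sigma_\ell$ be the sum of $\prod|c_i(\nu_i)|$ over minimal tuples, formed with any $\ell$ of the functions. Clearly $\Sigma_2\le1$.

Let $\ell\ge3$, write $\nu_i=m_iq^{\alpha^{(i)}}$, and fix the $m_i$. By the theorem just quoted there are at most $e^{C\ell^6}$ possibilities for the vector of differences $\alpha^{(i)}-\alpha^{(\ell)}$. For each of them, sum over $\alpha^{(\ell)}$ and apply the Cauchy-Schwarz inequality to two of the factors. This gives
\begin{equation}\label{sig}
\Sigma_\ell\le e^{C\ell^6}(2M)^\ell\eta^{\ell-2}
\end{equation}
for any upper bound $\eta$ of the coefficients. A vanishing sum of four nonzero frequencies is minimal or splits into two vanishing pairs. Taking $\eta=1$ we obtain $\E Y_i^4\le3+CM^4$.

If $M^6\eta\le1$, then \eqref{sig} gives $\Sigma_\ell\le e^{C\ell^6}\eta^{1/2}$ for $\ell\ge3$. Let $\pi(\nu)$ be the number of ways of splitting $\nu=(\nu_1,\dots,\nu_p)$ into vanishing pairs. By Wick's formula, the difference to be estimated equals
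$$\sum_{\nu_1+\dots+\nu_p=0}(1-\pi(\nu))\prod_ic_i(\nu_i).$$
A tuple with $\pi(\nu)=0$ splits into minimal blocks, one of which has size at least 3. There are at most $p^p$ partitions, so these tuples contribute at most $e^{Cp^6}\eta^{1/2}$. A tuple with $\pi(\nu)\ge2$ has a pairing in which two pairs have the same value of $|\nu_i|$. These tuples contribute at most $2p^{2p+2}\eta^2$.
\end{proof}

\begin{lem}\label{kappa}
There is $\kappa>2$ such that $\|S_I\|_\kappa\ll A_I\ll|I|^{1/2}$.
\end{lem}

\begin{proof}
For $M=1,2,4,\dots$ put $Y=S_I^{(M)}-S_I^{(M/2)}$. Lemmas \ref{cons} and \ref{mom} give $\|Y\|\ll M^{-s}A_I$ and $\|Y\|_4\ll M\|Y\|$. With $1/\kappa=1/2-s/8$, H\"older's inequality yields $\|Y\|_\kappa\ll M^{-s/2}A_I$. Now sum over $M$.
\end{proof}

The next lemma passes from moments to maxima. Smoothing a maximum is a standard device, see \cite{cck}. The idea of turning an $L^2$ approximation into a pointwise polynomial bound comes from the work of Bazzi \cite{ba} and Razborov \cite{ra} on limited independence. We use the Gaussian concentration inequality
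\begin{equation}\label{conc}
\PP(|\max g_i-\E\max g_i|>t)\le2e^{-t^2/2}
\end{equation}
and the bound $0\le\E\max_{i\le T}g_i\le\sqrt{2\log T}$. Both hold for centered Gaussian vectors with variances at most 1.

\begin{lem}\label{max}
For $K,\varepsilon>0$ there is $\delta>0$ such that the following holds for all large $B$. Let $T\le(\log B)^K$, and let $I_1,\dots,I_T$ be finite sets with $A_{I_i}\ge B$. Put $v_i=S_{I_i}/A_{I_i}$, and let $(g_i)$ be centered Gaussian with the same covariances. Then
$$\PP\Big(|\max v_i-\E\max g_i|>\varepsilon\sqrt{\log\log B}\Big)\le(\log B)^{-\delta}.$$
\end{lem}

\begin{proof}
Constants in this proof may depend on $K$ and $\varepsilon$. Put $L=\log\log B$, $M=B^{1/7}$ and $Y_i=S_{I_i}^{(M)}/A_{I_i}$. By Lemma \ref{cons}, $\sum_i\|v_i-Y_i\|\ll TB^{-s/7}$. The same bound holds for the Gaussian counterparts, realized jointly. So we may replace $v$ by $Y$, and let $g$ have the covariances of $Y$.

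Call a polynomial in $T$ variables {\it small} if its degree is $L^{O(1)}$ and the sum of the moduli of its coefficients is at most $\exp(L^{O(1)})$. Lemma \ref{mom}, with $\eta=C/B$, gives
\begin{equation}\label{small}
\E P(Y)=\E P(g)+O(B^{-1/3})\qquad\text{for small }P.
\end{equation}
In particular, by Markov's inequality with exponent $2\lceil L\rceil$, both $\max|Y_i|$ and $\max|g_i|$ are at most $L$ with probability $1-O(e^{-L})$.

Let $\mu=\E\max g_i=O(\sqrt L)$, $t=\mu\pm\varepsilon\sqrt L/2$ and $n=\lceil L^2\rceil$. Put
$$Z(y)=\sum_{i\le T}\Big(\frac{y_i+L}{t+L}\Big)^{2n},\qquad\Psi=\frac1{1+Z}.$$
Suppose that $\min y_i\ge-L$. Then $\Psi(y)=1-O(e^{-L})$ if $\max y_i\le t-\varepsilon\sqrt L/4$, and $\Psi(y)=O(e^{-L})$ if $\max y_i\ge t+\varepsilon\sqrt L/4$. In view of \eqref{conc}, the lemma will therefore follow from
\begin{equation}\label{psi}
\E\Psi(Y)=\E\Psi(g)+O(e^{-L})
\end{equation}
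for the two choices of $t$.

The mixed derivatives of $Z$ vanish. For $1\le j\le2n$, H\"older's inequality gives
$$\sum_i|\partial_i^jZ|\le(2n)^jT^{j/2n}Z^{1-j/2n}\le(4n)^j(1+Z).$$
By Fa\`a di Bruno's formula, for all $\ell\ge1$,
\begin{equation}\label{der}
\sum_{i_1,\dots,i_\ell}|\partial_{i_1}\cdots\partial_{i_\ell}\Psi|\le(4n\ell^2)^\ell.
\end{equation}
Write $g_i=\langle e_i,\zeta\rangle$, where $\zeta$ is standard Gaussian and the vectors $e_i$ have length at most 1. Let $\Psi(g)=\sum_d\Psi_d$ be the Hermite expansion. Gaussian integration by parts gives
$$\Psi_d=\frac1{d!}\sum_{i_1,\dots,i_d}\E\big[\partial_{i_1}\cdots\partial_{i_d}\Psi(g)\big]\,{:}g_{i_1}\cdots g_{i_d}{:}\,,$$
where the colons denote the Wick product. Also, with the Hilbert-Schmidt norm and by \eqref{der},
$$\sum_dd(d-1)\cdots(d-\ell+1)\|\Psi_d\|^2=\E|\nabla_\zeta^\ell\Psi(g)|^2\le(4n\ell^2)^{2\ell}.$$
Take $\ell=\lceil L^3\rceil$ and $D=\lceil L^{17}\rceil$. The first formula and \eqref{der} show that $\sum_{d\le D}\Psi_d=P(g)$ with a small polynomial $P$. The second shows that $\|\Psi(g)-P(g)\|\le e^{-L^3}$.

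Now $H=(\Psi-P)(1+Z)=1-P(1+Z)$ is a small polynomial, and $|\Psi-P|\le|H|$ everywhere. Choose $C_1\ge3$ with $\|H(g)\|_4\le\exp(L^{C_1})$. On the event $\max|g_i|\le L^{C_1}$ we have $1+Z(g)\le\exp(O(L^2\log L))$. The complementary event has probability at most $2T\exp(-L^{2C_1}/2)$, and there we use the Cauchy-Schwarz inequality. This gives $\E H(g)^2\ll e^{-L^3}$. By \eqref{small}, $\E H(Y)^2\ll e^{-L^3}$ as well. Thus $\E\Psi(Y)=\E P(Y)+O(e^{-L})$, and another application of \eqref{small} proves \eqref{psi}.
\end{proof}

\begin{lem}\label{low}
Let $I_1,I_2,\dots$ be finite sets with $\log A_{I_j}\ge j^c$ for some $c>0$ and all large $j$. Put $v_j=S_{I_j}/A_{I_j}$, and suppose that $\E v_iv_j\to0$ as $i,j\to\infty$, $i\ne j$. Then $\limsup_jv_j/\sqrt{2\log j}\ge1$ a.e.
\end{lem}

\begin{proof}
Apply Lemma \ref{max} to the indices $J<j\le2J$, with $B=\exp(J^c)$. Comparison with independent variables by the Sudakov-Fernique inequality gives $\E\max g_j\ge(1-o(1))\sqrt{2\log J}$. So for each $\varepsilon>0$ the event $\max_{J<j\le2J}v_j\ge(1-\varepsilon)\sqrt{2\log J}$ has probability tending to 1. Almost surely, it therefore occurs for infinitely many $J$.
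\end{proof}

\section{Proof of Theorems 1--3}

Each $S_N$, and each difference $S_N-S_M$ with $M<N$, is of the form $S_I$.

\begin{proof}[Proof of Theorem \ref{t1}]
Assume $A_N\to\infty$, and put $Y_N=S_N^{(M)}/A_N$ with $M=A_N^{1/7}$. By Lemma \ref{cons}(i), $\|S_N/A_N-Y_N\|\to0$, and the Fourier coefficients of $Y_N$ are $O(1/A_N)$. By Lemma \ref{mom}, all moments of $Y_N$ converge to those of $N(0,1)$. This proves \eqref{clt}.

Conversely, let $f$ have bounded variation and let $A_N$ be bounded along a subsequence. By Lemma \ref{cons}(iii), the functions $S_N/A_N$ are uniformly bounded along this subsequence. Hence \eqref{clt} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For the lower bound, fix $\varepsilon>0$ and let $N_j$ be the first index with $A_{N_j}\ge\exp(j^{1+\varepsilon})$. Since $|A_{N+1}-A_N|\le\|f\|$, we have $A_{N_j}=\exp(j^{1+\varepsilon})+O(1)$. Put $v_j=S_{N_j}/A_{N_j}$. For $i<j$, Lemma \ref{cons}(ii) gives
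$$|\E v_iv_j|\ll A_{N_i}/A_{N_j}\ll\exp(-i^\varepsilon).$$
As $\log\log A_{N_j}^2\sim(1+\varepsilon)\log j$, Lemma \ref{low} yields $\limsup S_N/\psi_N\ge(1+\varepsilon)^{-1/2}$ a.e. Now let $\varepsilon\to0$.

Next assume $\beta(\sigma)<\beta'<\infty$. Then $A_N^2\ge2^kk^{-\beta'}$ for $2^k\le N<2^{k+1}$ and large $k$. Let $\mathcal N(K)$ be the set of numbers $2^k+i\lceil2^kk^{-K}\rceil<2^{k+1}$, where $k\ge1$ and $i\ge0$. Let $N'$ be the largest element of $\mathcal N(K)$ not exceeding $N$.

Serfling's inequality \cite[Theorem B]{sf} states that if $\kappa>2$ and $\|S_{M+n}-S_M\|_\kappa\ll n^{1/2}$ uniformly in $M$ and $n$, then the same bound holds for $\max_{i\le n}|S_{M+i}-S_M|$. By Lemma \ref{kappa} it applies here, and gives
$$\PP\Big(\max_{2^k\le N<2^{k+1}}|S_N-S_{N'}|>2^{k/2}k^{-\beta'/2-1}\Big)\ll k^{K+(\beta'+2-K)\kappa/2}.$$
Fix $K>\beta'$ so large that the right side is summable. Then $S_N-S_{N'}=o(A_N)$ a.e., and also $A_N\sim A_{N'}$. The same argument applies to $G_N$. So both limsups may be taken along $\mathcal N(K)$.

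Let $\mathcal N_j$ be the part of $\mathcal N(K)$ with $2^j\le k<2^{j+1}$. Put
$$B_j=2^{2^j/3},\qquad L_j=\log\log B_j=j\log2+O(1),\qquad\mu_j=\E\max_{N\in\mathcal N_j}G_N/A_N.$$
For large $j$ we have $|\mathcal N_j|\le(\log B_j)^{K+2}$. On $\mathcal N_j$ we have $A_N\ge B_j$ and $\psi_N\sim A_N\sqrt{2L_j}$. The series $\sum_j(\log B_j)^{-\delta}$ converges for every $\delta>0$. Lemma \ref{max}, inequality \eqref{conc} and the Borel-Cantelli lemma therefore show that both limsups equal
$$\Lambda=\limsup_{j\to\infty}\mu_j/\sqrt{2L_j}$$
almost surely.

It remains to bound $\Lambda$. The net $\mathcal N(\beta'+\varepsilon)$ has $T_j\ll2^{j(1+\beta'+\varepsilon)}$ points with $2^j\le k<2^{j+1}$. For each $N\in\mathcal N_j$, the preceding point $N''$ of this net satisfies $\|G_N/A_N-G_{N''}/A_{N''}\|\ll2^{-j\varepsilon/2}$. Consequently
$$\mu_j\le\sqrt{2\log T_j}+O\big(2^{-j\varepsilon/2}\sqrt{\log|\mathcal N_j|}\big),$$
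and $\Lambda\le\sqrt{1+\beta'+\varepsilon}$. Let $\varepsilon\to0$ and $\beta'\to\beta(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $\gamma_f>0$. Since $\varphi$ is continuous, there are $c,\delta>0$ such that $\varphi(\theta)\ge c\prod_i(1-|\theta_i|/\delta)_+$ on $[-1/2,1/2]^r$. The product has nonnegative Fourier coefficients and positive mean. Insert it in \eqref{var}, expand the square and keep the diagonal terms. This gives $A_I^2\gg|I|$ for all $I$, and hence \eqref{old}.

Now let $\gamma_f=0$. Then $F_m(1,\dots,1)=0$ for all $m$, so $|F_m(z)|\ll b_m\sum_i|z_i-1|$ when all $|z_i|=1$. By \eqref{var},
\begin{equation}\label{bdy}
A_I^2\ll|\partial I|,
\end{equation}
where $\partial I$ is the set of edges of $\Z^r$ joining $I$ to its complement.

For a bound in the other direction, choose $m,\lambda$ with $a=\hat f(mq^\lambda)\ne0$. Call $\alpha\in I$ isolated if its distance from the rest of $I$ is at least $\ell$. If the constant $\ell$ is large enough, then $|(F_m1_I)(\alpha+\lambda)|\ge|a|/2$ at each isolated point. Thus
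\begin{equation}\label{iso}
A_I^2\gg\#\{\text{isolated points of }I\}.
\end{equation}

Put $\vartheta=1/(1+\beta)$ and $V_j=\exp(j^\vartheta)$. We enumerate $\N_0^r$ in stages. At stage $j$ we list, in this order:
\begin{enumerate}
\item the unused point $\alpha$ for which $q^\alpha$ is least;
\item a set $E_j$ of $\lceil V_j/(j^{1-\vartheta}\log(j+1))\rceil$ points at mutual distances at least $\ell$;
\item the set $\Delta_j'=\Delta_j\cap\ell\Z^r$, where $\Delta_j$ is a lattice cube of side $\ell\lceil V_j^{1/r}\rceil$;
\item the rest of $\Delta_j$.
\end{enumerate}
The sets $E_j$ and $\Delta_j$ are placed at distance at least $\ell$ from all earlier points. We also place $\Delta_j$ so far out that $|\E S_{\Delta_i'}S_{\Delta_j'}|\le1$ for all $i<j$. This is possible because the covariances of the functions $f(q^\alpha x)$ are Fourier coefficients of $\varphi$, which tend to zero. Step 1 ensures that we obtain a permutation.

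We have $\sum_{i\le j}|E_i|\asymp V_j/\log j$, $\sum_{i\le j}|\Delta_i|\asymp j^{1-\vartheta}V_j$ and $V_{j-1}\sim V_j$. So if $N$ belongs to stage $j$, then $N\asymp j^{1-\vartheta}V_j$ and $\log N\sim j^\vartheta$. The points of step 1 spoil the isolation of only $O(j)$ points of the sets $E_i$. Hence \eqref{iso} gives $A_N^2\gg V_j/\log j$. Thus $A_N\to\infty$ and $\beta(\sigma)\le(1-\vartheta)/\vartheta=\beta$.

Let $N_j$ be the last index of step 3 in stage $j$. By \eqref{iso} we have $A_{\Delta_j'}^2\asymp V_j$, and by \eqref{bdy}
$$\|S_{N_j}-S_{\Delta_j'}\|^2\ll j+V_j/\log j+jV_j^{1-1/r}=o(V_j).$$
Therefore $A_{N_j}^2\asymp V_j$, and the variables $S_{N_j}/A_{N_j}$ satisfy the assumptions of Lemma \ref{low}. Since $\log\log A_{N_j}^2\sim\vartheta\log j$, we obtain
$$\limsup_{N\to\infty}S_N/\psi_N\ge\vartheta^{-1/2}=\sqrt{1+\beta}\quad\text{a.e.}$$
By Theorem \ref{t2}, equality holds and $\beta(\sigma)=\beta$.
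\end{proof}

\begin{proof}[Proof of the Corollary]
Write $S_N=S_{I_N}$.

(i) Suppose that the CLT fails for some permutation. By Theorem \ref{t1}, $\liminf A_N<\infty$. Since $1_{I_N}\to1_{\N_0^r}$ pointwise, \eqref{var} and Fatou's lemma show that the numbers $\hat g(mq^\alpha)=(F_m1_{\N_0^r})(\alpha)$ are the Fourier coefficients of a function $g\in L^2$. As $\prod_i(1-z_i)1_{\N_0^r}=1_{\{0\}}$, we get $f=\prod_i(1-\tau_i)g$.

Conversely, if $f$ has this form, then $A_I\le2^r\|g\|$ for every cube $I$, by telescoping. Enumerate $\N_0^r$ so that infinitely many $I_N$ are cubes. By Theorem \ref{t1}, the CLT fails for this permutation.

(ii) This follows from Theorems \ref{t2} and \ref{t3}.

(iii) Here $I_N=\{\alpha:q^\alpha\le n_N\}$. Choose $m$ with $F_m\ne0$. The step function $u(y)=\sum_{q^\lambda\ge y}\hat f(mq^\lambda)$ has a nonzero jump, so it equals a constant $u_0\ne0$ on some interval $(y_1,y_2)$ with $y_1>0$. If all $\alpha_i$ exceed a suitable constant $\ell$, then $(F_m1_{I_N})(\alpha)$ differs from $u(q^\alpha/n_N)$ by at most $|u_0|/2$. For $r\ge2$ we have $n_{k+1}/n_k\to1$, because $\log q_1/\log q_2$ is irrational. So the number of such $\alpha$ with $y_1n_N<q^\alpha<y_2n_N$ tends to infinity. By \eqref{var}, $A_N\to\infty$, and Theorem \ref{t1} applies.
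\end{proof}

\end{document}
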